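\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\on{SU}}
\newcommand{\RR}{\on{RR}}
\newcommand{\Cl}{\C\on{l}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\om}{\omega}
\newcommand{\qu}{/\kern-.7ex/}

\begin{document}

\title[Multiplicities for q-Hamiltonian SU(2)-spaces]
{Multiplicities as leading coefficients for q-Hamiltonian SU(2)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meinrenken's `quantization commutes with
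reduction' theorem for q-Hamiltonian $\SU(2)$-spaces, with no regularity
assumption on the moment map. Cutting next to a conjugacy class expresses
the quantization through three ordinary equivariant indices, and the
desired multiplicity is read off from their leading coefficients.
\end{abstract}

\maketitle

\section{Introduction}
A q-Hamiltonian space \cite{AMM} has a moment map with values in the group.
In \cite{Me}, Meinrenken attached to each compact q-Hamiltonian
$\SU(2)$-space $M$, pre-quantized at level $k$, an element
$\Q(M)=\sum_{l=0}^k N(l)\tau_l$ of the fusion ring, defined as a
push-forward in twisted $K$-homology. His main theorem identifies $N(l)$
with the Riemann-Roch number of a symplectic quotient of $M$.

The argument in \cite{Me} has three ingredients: a localization formula in
twisted $K$-homology (proved in \cite{Me12}), a comparison with the imploded
cross-section, and `quantization commutes with reduction' for circle actions
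\cite{DGMW}. It is carried out when $\SU(2)$ acts freely on the fibers over
the two central elements. The general case follows from the localization
formula together with the work of Alekseev-Meinrenken-Woodward \cite{AMW},
which relies on the non-abelian Hamiltonian theorem \cite{Me98,MS}. There is
also an analytic approach, through the norm-square localization of
Loizides-Song \cite{LS} and a comparison theorem of Loizides \cite{Lo}. The
last two methods apply in any rank; ours is specific to rank one.

The proof below uses neither localization in twisted $K$-homology, nor
implosion, nor the Hamiltonian theorem for any group. The conjugacy classes
of $\SU(2)$ form an interval $[0,1]$. To find $N(l)$, we cut $M$ at two
points $u<v$ \emph{next to $l/k$}. A rotation of spinors gives
\[ \Q(M)=[M_{[0,v]}]-[M_{[u,v]}]+[M_{[u,1]}],\]
and each term on the right is the image of an ordinary equivariant index. By
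the position of the cuts, the first two terms involve only
$\tau_0,\ldots,\tau_l$, and the third only $\tau_l,\ldots,\tau_k$. So $N(l)$
is made up of three \emph{leading} coefficients. Each is the Riemann-Roch
number of a cut locus, and the first two cancel.

The individual tools are known. Combining Lerman's cuts \cite{Le} with
expansions of the fixed point formula is the method of \cite{DGMW,Me98,MS},
and Lemma \ref{lem:lead} is its most elementary instance. Non-abelian cuts
are due to Woodward \cite{Wo}, and were applied to loop group spaces in
\cite{MW,AMW}. The rotation in Lemma \ref{lem:glue} is a familiar device from
relative index theory (cf.\ \cite{Bu}), and the algebra $B$ of Section
\ref{sec:K} is that of Raeburn-Taylor \cite{RT}. What we add is to glue
directly in twisted $K$-homology, and to place the cuts so that only leading
coefficients matter. Sections \ref{sec:qham} and \ref{subsec:cycles} recall
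the terms of the theorem; the proof occupies Sections
\ref{subsec:two}--\ref{sec:QR}.

\medskip
\noindent{\bf Notation.}
Let $G=\SU(2)$, with center $\{e,c\}$ and diagonal torus $T$, and put
$G_+=G\setminus\{c\}$, $G_-=G\setminus\{e\}$. We identify
$\t\cong\t^*\cong\R$ by sending the fundamental weight $\rho$ to $1$, and
normalize lengths by $|\rho|=1$. Thus $\exp\rho=c$. Let
$f\colon G\to[0,1]$ be the class function with $f(\exp u\rho)=u$; its
pull-back to any space over $G$ is again called $f$. Write $\C_m$ for the
$T$-module with character $z^m$, and $\chi_m=z^m+z^{m-2}+\cdots+z^{-m}$. Let
$J$ be the equivariant line bundle over $G_+\cap G_-\cong G/T\times(0,1)$
induced from $\C_1$.

Orbifolds need not be effective, and bundles over them are orbibundles. For a
line bundle $L$ over a compact symplectic orbifold $X$, the (equivariant)
index of the Dirac operator on $\wedge_\C TX\otimes L$ is denoted $\RR(X,L)$.
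Our signs are the usual ones for Borel-Weil. At a $T$-fixed point, the weight
of a pre-quantum bundle is the value of the moment map, and at a local
maximum of the moment map the normal weights are positive.

\section{q-Hamiltonian $\SU(2)$-spaces}\label{sec:qham}
\subsection{Cross-sections}
Let $(M,\om,\Phi)$ be a compact connected q-Hamiltonian $G$-space for the
basic inner product. We need the following standard facts from \cite{AMM}.
\begin{enumerate}
\item[(a)] The open sets $M_\pm=\Phi^{-1}(G_\pm)$ are Hamiltonian
$G$-manifolds, with symplectic forms $\om_\pm$ and moment maps $\mu_\pm$. Here
$\Phi=\exp\mu_+$ with $|\mu_+|=f$, and $\Phi=c\exp\mu_-$ with $|\mu_-|=1-f$.
\item[(b)] The cross-section $Y=\Phi^{-1}\{\exp u\rho\,|\ 0<u<1\}$ is a
Hamiltonian $T$-manifold with moment map $f$, and $M_+\cap M_-=G\times_TY$.
Along $Y$ one has $\mu_+=f\rho$ and $\mu_-=(f-1)\rho$. The splitting
$TM|_Y=TY\oplus\t^\perp$ is $\om_\pm$-orthogonal. On $TY$ both $\om_\pm$ are
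the symplectic form of $Y$, and on $\t^\perp$ they are the forms of the
coadjoint orbits through $\mu_\pm$.
\item[(c)] The fibers of $\Phi$ are connected \cite[Theorem 7.2]{AMM}. Hence
the pre-image in $M$ of any closed interval under $f$ is connected.
\end{enumerate}

\subsection{Pre-quantization and spinor bundles}\label{subsec:spin}
Fix an integer $k\ge1$. A level $k$ pre-quantization of $M$ is given by
equivariant pre-quantum line bundles $L_\pm\to M_\pm$ for
$(k\om_\pm,k\mu_\pm)$, with an isomorphism $L_+\cong L_-\otimes\Phi^*J^k$ on
the overlap. It is through these data that both sides of the theorem are
defined in \cite{Me}.\footnote{The transition rules in \cite{Me} are written
for the dual bundles, which enter the Morita bimodule there through
$\on{Hom}$. The normalizations agree: in both, the conjugacy class of
$\exp(\frac{m}{k}\rho)$ has quantization $\tau_m$.}

An invariant Riemannian metric on $M$ determines, by polar decomposition,
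orthogonal almost complex structures compatible with $\om_\pm$. Let
$S_\pm=\wedge_\C TM_\pm\otimes L_\pm$ be the resulting spinor bundles. Call
the metric \emph{split} where it is the sum of a metric on $TY$ and the
standard metric on $\t^\perp$. For a split metric, (b) shows that the two
complex structures agree on $TY$, and turn $\t^\perp$ into $\C_2$ and
$\C_{-2}$ respectively. The Clifford modules $\wedge\C_2$ and
$\wedge\C_{-2}\otimes\C_2$ are isomorphic by an odd map. This gives an odd
equivariant isomorphism of Clifford modules
\begin{equation}\label{eq:trans}
 S_+\cong S_-\otimes\Phi^*J^{k+2}\quad\text{over }M_+\cap M_-.
\end{equation}
For a general metric, one obtains \eqref{eq:trans} by a linear homotopy to the
split metric with the same restriction to $TY$. This changes nothing where
the metric is already split.

\subsection{Symplectic quotients}\label{subsec:quot}
Fix $l\in\{0,\ldots,k\}$, and let $\Co_l$ be the conjugacy class of
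$\exp(\frac{l}{k}\rho)$. For a regular value $u\in(0,1)$ of $f|_Y$, put
\[ Z_u=Y\cap f^{-1}(u),\qquad M_u=Z_u/T,\qquad
   L_u=(L_+|_{Z_u}\otimes\C_{-l})/T.\]
Critical points of $f|_Y$ are $T$-fixed, and there $kf$ is the weight of
$L_+$. Hence every $u$ with $ku\notin\Z$ is regular.

Let $\Q(M\qu_{\Co_l}G)$ be the Riemann-Roch number of the quotient
$\Phi^{-1}(\Co_l)/G$ with its level $k$ pre-quantum bundle. If $f(M)$ is an
interval of positive length containing $l/k$, this number is
\begin{equation}\label{eq:shift}
 \Q(M\qu_{\Co_l}G)=\RR(M_u,L_u)
\end{equation}
for a regular value $u\in f(M)\cap(0,1)$ close enough to $l/k$. Indeed,
suppose first that $G$ acts locally freely on $\Phi^{-1}(\Co_l)$. For $0<l<k$,
take $u=l/k$. For $l=0,k$, the space $M_u$ is a $G/T$-bundle over the quotient
and $L_u$ is a pull-back, so \eqref{eq:shift} is the multiplicativity of the
index together with $\RR(G/T,\C)=1$.

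In the remaining cases, the left hand side is \emph{defined} by partial
desingularization, following Meinrenken-Sjamaar \cite{MS}. The right hand side
is their shift desingularization. That Kirwan's desingularization gives the
same number is \cite[Theorem 2.5]{MS}: for a connected Hamiltonian orbifold
with proper moment map, and a line bundle on which the infinitesimal
stabilizers act trivially along a given level, the Riemann-Roch number of the
quotient at that level equals those at all nearby levels in the image. It
applies to $(Y,L_+\otimes\C_{-l})$ if $0<l<k$, and to $(M_\pm,L_\pm)$ if
$l=0,k$, after cutting away from the level to achieve compactness. We quote
this result only to reconcile the two definitions.

\section{Twisted $K$-homology}\label{sec:K}
\subsection{Cycles}\label{subsec:cycles}
The Dixmier-Douady bundle $\A\to G$ at level $k+2$ is glued from the compact
operators on Hilbert bundles $\F_\pm\to G_\pm$, where
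$\F_-\cong\F_+\otimes J^{k+2}$. The space
$\Gamma_0(\F_+)\oplus\Gamma_0(\F_-)$ of sections vanishing at infinity is an
equivariant Morita equivalence between $\Gamma(\A)$ and the $C^*$-algebra
\[ B=\begin{pmatrix} C_0(G_+)&\Gamma_0(J^{k+2})\\
     \Gamma_0(J^{-k-2})&C_0(G_-)\end{pmatrix}.\]
Thus $K_0^G(G,\A)=KK^G(B,\C)$, and we may work with bundles of finite rank.
Evaluating the upper left entry at $e$, or the lower right entry at $c$, gives
homomorphisms $\on{ev}_e,\on{ev}_c\colon B\to\C$. Put
\[ j_+=\on{ev}_e^*,\quad j_-=-\on{ev}_c^*\ \colon\ R(G)\to K_0^G(G,\A).\]
By the Freed-Hopkins-Teleman theorem \cite{FHT}, $j_+$ identifies
$K_0^G(G,\A)$ with the level $k$ fusion ring. Its basis is
$\tau_m=j_+(\chi_m)$, $0\le m\le k$.

\begin{definition}
A \emph{cycle} is a compact even-dimensional Riemannian $G$-orbifold $X$ with
an equivariant map $\Phi\colon X\to G$, equivariant graded spinor bundles
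$S_\pm$ over $X_\pm=\Phi^{-1}(G_\pm)$, and an odd unitary isomorphism as in
\eqref{eq:trans} on the overlap.
\end{definition}

Given a cycle, let $H=L^2(X_+,S_+)\oplus L^2(X_-,S_-)$, with the grading of the
second summand reversed. The algebra $B$ acts on $H$ by matrix multiplication,
using \eqref{eq:trans}. Let $F=F_+\oplus F_-$, where $F_\pm$ is a bounded, odd,
invariant, self-adjoint, properly supported pseudodifferential operator of
order $0$, whose symbol is Clifford multiplication by unit covectors. The
entries of $b\in B$ commute with this symbol and vanish at infinity, so
$[F,b]$ and $b(F^2-1)$ are compact. We obtain a class
\[ [X]=[(H,F)]\in K_0^G(G,\A).\]
It does not depend on $F$, since two choices differ by a locally compact
operator, i.e.\ one whose products with elements of $B$ are compact
\cite{HR}.

For the cycle $M$ of Section \ref{subsec:spin}, this class is the quantization
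$\Q(M)$ of \cite{Me}, which is independent of the metric. Indeed, $\Q(M)$ is by
definition the Kasparov product of the bimodule glued from
$\Phi^*\F_\pm\otimes S_\pm$ with the class of the de Rham operator on
$L^2(M,\Cl(TM))$. Passing to $B$ turns the bimodule into
$\Gamma_0(S_+)\oplus\Gamma_0(S_-)$, whose tensor product with $L^2(M,\Cl(TM))$
is $H$. Tensoring with a section of $S_\pm$ intertwines the symbol of the de
Rham operator with that of $F_\pm$. So $F$ is a connection, and since the
bimodule carries the zero operator, $(H,F)$ represents the product.

\subsection{Two properties of cycles}\label{subsec:two}
\begin{lemma}\label{lem:untw}
If $\Phi(X)\subset G_\pm$, then $[X]=j_\pm(\on{index}S_\pm)$. Moreover,
$j_-(\chi_{k-m})=\tau_m$ for $0\le m\le k$.
\end{lemma}
\begin{proof}
Suppose $\Phi(X)\subset G_+$. The radial contraction $r_s$, $0\le s\le1$, of
$G_+$ onto $e$ satisfies $r_s^*J=J$ for $s>0$. Keeping $H$ and $F$ fixed, let
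$b\in B$ act by $b\circ r_s\circ\Phi$. This depends norm-continuously on $s$,
also at $s=0$, since all entries of $b$ but the upper left one vanish at $e$.
At $s=0$, the element $b$ acts by $\on{ev}_e(b)$ on $L^2(X,S_+)$ and by zero on
the other summand. Hence $[X]=\on{ev}_e^*(\on{index}F_+)$. The case of $G_-$ is
the same, with a sign from the reversed grading.

Now apply both formulas to the cycle $G/T$, mapped onto a regular conjugacy
class, with $S_+$ induced from $\wedge\C_2\otimes\C_m$ and $S_-$ from
$\wedge\C_{-2}\otimes\C_{m-k}$. By Borel-Weil, the two indices are $\chi_m$ and
$\chi_{k-m}$.
\end{proof}

Suppose two cycles $X,X'$ are identified, with all their data, over
$\{u'<f<v'\}$, where $0<u'<v'<1$. Let $X\#X'$ be the cycle that equals $X$ over
$\{f<v'\}$ and $X'$ over $\{f>u'\}$.

\begin{lemma}\label{lem:glue}
$[X]+[X']=[X\#X']+[X'\#X]$.
\end{lemma}
\begin{proof}
Let $\theta$ be a smooth function of $f$, equal to $0$ near $\{f\le u'\}$ and to
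$\pi/2$ near $\{f\ge v'\}$. For spinors $\psi$ on $X$ and $\psi'$ on $X'$, put
\[ U(\psi,\psi')=(\psi\cos\theta+\psi'\sin\theta,\ \
   -\psi\sin\theta+\psi'\cos\theta).\]
Since $\cos\theta$ is supported in $\{f<v'\}$ and $\sin\theta$ in $\{f>u'\}$, the
first component is a spinor on $X\#X'$ and the second is a spinor on $X'\#X$.
The map $U$ is an even equivariant unitary commuting with $B$. Each of its
entries is multiplication by a smooth function, followed by an identification
of open sets that preserves the symbols of the operators $F$. Hence $U$
intertwines these operators up to terms of order $-1$, which are locally
compact.
\end{proof}

\section{Leading coefficients}
\begin{lemma}\label{lem:lead}
Let $X$ be a compact connected Hamiltonian $G$-orbifold, and $X_{\max}$ the set
where its $T$-moment map is maximal. Let $L\to X$ be an equivariant line bundle
whose weights at all $T$-fixed points are at most $m\in\Z_{\ge0}$. Then
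\[ \RR(X,L)\in n\,\chi_m+\on{span}\{\chi_j\,|\ j<m\},\]
where $n=\RR(X_{\max},L)\in\Z$ if the weight of $L$ along $X_{\max}$ is $m$, and
$n=0$ otherwise.
\end{lemma}
\begin{proof}
The fixed point formula for orbifolds (\cite{Ve}, see \cite[Section 3]{Me98})
reads
\[ \RR(X,L)(z)=\sum_{C}z^{w_C}\int_{\tilde C}
   \frac{\kappa_C}{\prod_i(1-\zeta_i\,z^{-a_i}e^{-x_i})}.\]
Here $C$ runs over the components of $X^T$, the number $w_C$ is the weight of
$L|_C$, and $\kappa_C$ is Kawasaki's integrand on the inertia orbifold
$\tilde C$, so that $\int_{\tilde C}\kappa_C=\RR(C,L)$. The normal bundle has
non-zero rational weights $a_i$ and Chern roots $x_i$, and the $\zeta_i$ are
roots of unity. Both sides are rational in a fractional power of $z$, so we may
let $z\to+\infty$ along the real axis. The factor
$(1-\zeta_i z^{-a_i}e^{-x_i})^{-1}$ tends to $1$ if $a_i>0$, and to $0$ if
$a_i<0$. All $a_i$ are positive exactly when $C$ is a local maximum of the
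moment map. Since the moment map has connected fibers \cite{LT}, this happens
only for $C=X_{\max}$. Therefore $z^{-m}\RR(X,L)(z)\to n$. On the other hand,
$z^{-m}\chi_j(z)$ tends to $0$ for $j<m$, to $1$ for $j=m$, and grows like
$z^{j-m}$ for $j>m$.
\end{proof}

\section{Quantization commutes with reduction}\label{sec:QR}
\begin{theorem}[Meinrenken]\label{th:main}
Let $(M,\om,\Phi)$ be a compact q-Hamiltonian $\SU(2)$-space with a level $k$
pre-quantization, and write $\Q(M)=\sum_{l=0}^kN(l)\tau_l$. Then, for
$l=0,\ldots,k$,
\[ N(l)=\Q(M\qu_{\Co_l}\SU(2)).\]
\end{theorem}
Both sides are additive under disjoint unions, so we take $M$ to be connected.

\begin{proposition}\label{prop:main}
Let $u\in f(M)\cap(0,1)$ be a regular value with $|ku-l|<1$. Then
$N(l)=\RR(M_u,L_u)$.
\end{proposition}
\begin{proof}
Since $u$ is regular, it is an interior point of $f(M)$. Choose a regular value
$v\in f(M)$ with $u<v<1$ and $kv<l+1$.

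Let $Y_{[u,v]}$ be the symplectic cut \cite{Le} of $Y$ at $u$ and $v$. This
compact Hamiltonian $T$-orbifold is the union of $\{u<f<v\}\subset Y$ and the
fixed suborbifolds $M_u,M_v$. Cut the line bundle $L_+|_Y\otimes\C_{-l}$, and
tensor the result with $\C_l$. We obtain a line bundle $E\to Y_{[u,v]}$ that
agrees with $L_+$ over $\{u<f<v\}$, and restricts to $L_u\otimes\C_l$ and
$L_v\otimes\C_l$ on the two cut loci. Put
\[ M_{[u,v]}=G\times_TY_{[u,v]},\qquad L_+=G\times_TE,\qquad
   L_-=G\times_T(E\otimes\C_{-k}).\]
The map $\Phi$, the symplectic forms $\om_\pm$ and their moment maps extend from
$\{u<f<v\}\subset M$ to $M_{[u,v]}$, by the description in (b). With a split
metric, Section \ref{subsec:spin} makes $M_{[u,v]}$ into a cycle.

Take $u<u'<v'<v$, and choose the metric on $M$ to agree with that of
$M_{[u,v]}$ over $\{u'<f<v'\}$. The two cycles then coincide over this set, and
we define
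\[ M_{[0,v]}=M\#M_{[u,v]},\qquad M_{[u,1]}=M_{[u,v]}\#M.\]
The first maps to $G_+$ and carries $\om_+,L_+$. The second maps to $G_-$ and
carries $\om_-,L_-$. All three cut spaces are compact Hamiltonian
$G$-orbifolds, and they are connected by (c). Lemmas \ref{lem:glue} and
\ref{lem:untw} give
\begin{equation}\label{eq:three}
 \Q(M)=j_+\big(\RR(M_{[0,v]},L_+)-\RR(M_{[u,v]},L_+)\big)
       +j_-\big(\RR(M_{[u,1]},L_-)\big).
\end{equation}

We bound the weights of these line bundles. A $T$-fixed point of a cut space is
either a fixed point of $M$, or lies in $M_u$, $M_v$ or a Weyl translate of
these. At a fixed point of $M$ with $f<v$, the weight of $L_+$ is an
\emph{integer} of absolute value $kf<l+1$. At one with $f>u$, the weight of
$L_-$ is an \emph{integer} of absolute value $k(1-f)<k-l+1$. Along the cut loci
and their translates, $L_+$ has weight $\pm l$ and $L_-$ has weight $\pm(k-l)$.
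Hence Lemma \ref{lem:lead} applies to the first two indices in
\eqref{eq:three} with $m=l$, and to the third with $m=k-l$.

In the first two spaces the $T$-moment map is maximal along $M_v$. In the third
it is minimal along $M_u$, hence maximal along the Weyl translate of $M_u$,
where $L_-$ has weight $k-l$. Consequently,
\begin{align*}
 \RR(M_{[0,v]},L_+)-\RR(M_{[u,v]},L_+)&\in\on{span}\{\chi_j\,|\ j<l\},\\
 \RR(M_{[u,1]},L_-)-\RR(M_u,L_u)\,\chi_{k-l}&\in\on{span}\{\chi_j\,|\ j<k-l\}.
\end{align*}
The map $j_+$ takes the first span to that of $\tau_0,\ldots,\tau_{l-1}$. By
Lemma \ref{lem:untw}, $j_-$ takes the second to that of
$\tau_{l+1},\ldots,\tau_k$, and takes $\chi_{k-l}$ to $\tau_l$. So the
coefficient of $\tau_l$ in \eqref{eq:three} is $\RR(M_u,L_u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $f(M)$ has positive length and contains $l/k$, combine Proposition
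\ref{prop:main} with \eqref{eq:shift}.

Otherwise $l/k\notin f(M)$ or $f$ is constant, and no cut is needed. Either
$M=M_+$ and $f\le l/k$, or $M=M_-$ and $f\ge l/k$. In the first case
$\Q(M)=j_+(\RR(M,L_+))$, and Lemma \ref{lem:lead} applies with $m=l$. If
$l/k\notin f(M)$, it gives $N(l)=0$, and the quotient is empty. If
$f\equiv l/k$, it gives $N(l)=\RR(M_{\max},L_+)$ with
$M_{\max}=\Phi^{-1}(\exp\frac{l}{k}\rho)$. The centralizer of
$\exp\frac{l}{k}\rho$ acts trivially on this manifold, since its moment map is
constant, so $M_{\max}$ is itself the symplectic quotient. The second case is
the same, using $L_-$, $j_-$ and $m=k-l$, with the minimum of the moment map
taken to the maximum by the Weyl group.
\end{proof}

\section{Example: The 4-sphere}
For the q-Hamiltonian space $S^4$ of \cite{Me}, both $M_\pm$ are balls in
$\C^2$. The cuts $M_{[0,v]}$ and $M_{[u,1]}$ are projective planes, with line
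bundles $\mathcal{O}(l)$ and $\mathcal{O}(k-l)$. The cut $M_{[u,v]}$ is a
$\C P^1$-bundle over $G/T$, with line bundle pulled back from $G\times_T\C_l$.
Equation \eqref{eq:three} becomes
\[ \Q(S^4)=(\tau_0+\cdots+\tau_l)-\tau_l+(\tau_l+\cdots+\tau_k).\]
Every multiplicity is $1$, in agreement with the fact that all the quotients
are points.

\begin{thebibliography}{99}

\bibitem{AMM} A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued
moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{AMW} A.~Alekseev, E.~Meinrenken, and C.~Woodward, \emph{The Verlinde
formulas as fixed point formulas}, J. Symplectic Geom. \textbf{1} (2001), 1--46.

\bibitem{Bu} U.~Bunke, \emph{A $K$-theoretic relative index theorem and
Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{DGMW} H.~Duistermaat, V.~Guillemin, E.~Meinrenken, and S.~Wu,
\emph{Symplectic reduction and Riemann-Roch for circle actions}, Math. Res.
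Lett. \textbf{2} (1995), 259--266.

\bibitem{FHT} D.~Freed, M.~Hopkins, and C.~Teleman, \emph{Loop groups and twisted
$K$-theory I}, J. Topol. \textbf{4} (2011), 737--798.

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford
University Press, 2000.

\bibitem{Le} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2}
(1995), 247--258.

\bibitem{LT} E.~Lerman and S.~Tolman, \emph{Hamiltonian torus actions on
symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. \textbf{349}
(1997), 4201--4230.

\bibitem{Lo} Y.~Loizides, \emph{Geometric $K$-homology and the
Freed-Hopkins-Teleman theorem}, arXiv:1804.05213.

\bibitem{LS} Y.~Loizides and Y.~Song, \emph{Norm-square localization and the
quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.

\bibitem{Me98} E.~Meinrenken, \emph{Symplectic surgery and the
$\on{Spin}^c$-Dirac operator}, Adv. Math. \textbf{134} (1998), 240--277.

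\bibitem{Me} E.~Meinrenken, \emph{Quantization of q-Hamiltonian
$\SU(2)$-spaces}, arXiv:0812.1366.

\bibitem{Me12} E.~Meinrenken, \emph{Twisted $K$-homology and group-valued moment
maps}, Int. Math. Res. Not. (2012), 4563--4618.

\bibitem{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and
quantization}, Topology \textbf{38} (1999), 699--762.

\bibitem{MW} E.~Meinrenken and C.~Woodward, \emph{Hamiltonian loop group actions
and Verlinde factorization}, J. Differential Geom. \textbf{50} (1998), 417--469.

\bibitem{RT} I.~Raeburn and J.~Taylor, \emph{Continuous trace $C^*$-algebras with
given Dixmier-Douady class}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985),
394--407.

\bibitem{Ve} M.~Vergne, \emph{Equivariant index formulas for orbifolds}, Duke
Math. J. \textbf{82} (1996), 637--652.

\bibitem{Wo} C.~Woodward, \emph{The classification of transversal
multiplicity-free group actions}, Ann. Global Anal. Geom. \textbf{14} (1996),
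3--42.

\end{thebibliography}
\end{document}
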